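\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Tc}{T_{\rm coh}}

\begin{document}

\title{Chaos and the Reach of Matched Filtering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaotic sources of gravitational waves are thought to defeat matched filtering because exponentially many templates are needed to cover their waveforms. We determine what a bank of $N$ templates can detect. For non-resonant hyperbolic motion observed for a long time $T$, the best bank with false alarm probability $\alpha$ needs a squared signal-to-noise ratio of $(T/\Tc)[\ln(1/\alpha)+O(1)]/\ln N$, where $\Tc$ is the peak of the normalized power spectrum. The law holds for $\ln T\ll\ln N\ll\sqrt T$. At $\ln N\sim\sqrt T$, long before they cover the waveforms, banks attain the scaling of the best possible detector. We verify the hypotheses for driven zoom-whirl orbits of a Schwarzschild black hole.
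\end{abstract}

\maketitle

A compact binary can move chaotically when spin or an external field spoils the integrability of its orbit \cite{bc,sm,levin}. Cornish \cite{cornish} showed that neighbouring waveforms then separate in a Lyapunov time $T_\lambda$. He argued, as had Levin \cite{levin}, that the resulting growth in the number of templates puts such sources beyond matched filtering if $T_\lambda$ is much less than the chirp time. Later work compared these timescales for spinning binaries \cite{sr,cl}, and found chaos and broadened spectra in extreme mass ratio systems with realistic spins \cite{zel,yuan}. To our knowledge the claim about detection has been neither proved nor quantified. The theory of optimal and random banks \cite{owen,mpp,allen} does not settle it, since that theory concerns smooth waveform families of fixed dimension.

Here we find the sensitivity of the best bank of each size. The timescales that enter are the observation time $T$ and the coherence time
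\[
\Tc=\max_\nu\int C(t)\,e^{-i\nu t}\,dt ,
\]
where $C$ is the autocorrelation of the whitened waveform and $C(0)=1$. Over a wide asymptotic range of $N$, the best bank of $N$ templates has even odds of detection when the optimal signal-to-noise ratio $\rho$ is given by
\begin{equation}\label{law}
\rho^2=\frac{T}{\Tc}\,\frac{\kappa}{\ln N},\qquad
\ln\frac1{2\alpha}\le\kappa\le\ln\frac{\ln2}{\alpha}.
\end{equation}
For a false alarm probability $\alpha=10^{-6}$ the bounds on $\kappa$ are $13.12$ and $13.45$, which fixes $\rho$ to about one per cent. We confirm that covering the waveforms takes $e^{cT}$ templates. Detection is much cheaper: at fixed signal amplitude, the number of templates required stays bounded as $T$ grows.

The closest mathematical work concerns Gaussian measures of polytopes. Building on ideas of Nazarov \cite{naz,kos}, De, Nadimpalli and Servedio \cite{dns} showed that $e^{\Theta(\sqrt n)}$ half-spaces are necessary and sufficient to approximate a ball in $n$ dimensions. Their methods would give the scaling in (II) below if the signal were itself white Gaussian noise. The $T^{-1/4}$ amplitude threshold of an unrestricted detector is familiar from excess power searches \cite{abcf}, and Fraser \cite{fraser} related likelihood detectors for chaotic signals to the entropy of the source. What we add is the law for deterministic chaotic waveforms, its constant, and a test for its validity in terms of periodic orbits.

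To state the results, write the $n=T/\Delta$ whitened data samples as
\begin{equation}
y=\epsilon h+z ,
\end{equation}
where $z$ is a standard normal vector independent of $h$. The waveform $h$ is random only through its initial conditions. A \emph{bank} is any list of $N\ge3$ unit vectors $u_a$ and thresholds $\tau_a$. It reports a detection if $u_a\cdot y>\tau_a$ for some $a$. Fix $0<\alpha<1/2$. Let $\beta_N$ be the supremum of the detection probability, averaged over noise and initial conditions, among banks with false alarm probability at most $\alpha$.

Let $\F_k$ be an increasing family of $\sigma$-algebras, to be thought of as the digits of the initial condition that matter up to sample $k$. We call $h$ \emph{decohering} if
\begin{equation}\label{dec}
h_i=\sum_{k\in\mathbb Z}D_{k,i},\quad |D_{k,i}|\le c_{i-k},\quad
\Gamma=\sum_{j\in\mathbb Z}c_j<\infty ,
\end{equation}
where the $c_j$ are constants, $D_{k,i}$ is $\F_k$-measurable and $\E[D_{k,i}|\F_{k-1}]=0$. Thus $D_{k,i}$ is the revision made at step $k$ to the forecast of $h_i$. This is a uniform version of Hannan's condition \cite{hannan}. It does not require stationarity.

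A \emph{hyperbolic source} has reduced variables $X$ that move on a uniformly hyperbolic set, such as a horseshoe, and an azimuth $\phi$ whose rate is a smooth function of $X$. Orbits are coded by the sections they cross \cite{bowen}, and we take the code to be a topologically mixing subshift of finite type. The initial $X$ is drawn from the flow-invariant measure built on any Gibbs measure with H\"older potential, and the initial $\phi$ is uniform. The strain is a finite sum ${\rm Re}\sum_mA_m(X)e^{im\phi}$ with smooth $A_m$. The detector and the whitening act as a real filter with a smooth transfer function, supported in a compact band inside $|\nu|<\pi/\Delta$. We assume the output $h(t)$ is not identically zero, put $h_i=h(i\Delta)$ and normalize $\E h_i^2=1$. Then $\rho^2=\epsilon^2n$, and the spectral density of the samples has maximum $s=\Tc/\Delta$.

Let $\B$ be the set of pairs $(\pm m,\nu)$ with $m$ a harmonic of the strain and $\nu$ in the band. A pair $(m,\nu)$ is \emph{resonant} if
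\begin{equation}\label{res}
m\phi_p-\nu T_p\in2\pi\mathbb Z
\end{equation}
for every periodic code $p$, where $T_p$ is the period of its orbit and $\phi_p$ the advance in azimuth. We prove four statements.

(I) \emph{Let $h$ be decohering and $v=\pi\Gamma^2\epsilon^2/2$. For all $n$ and $N$,}
\begin{equation}\label{one}
\beta_N\le(1+v)\,\alpha\,(N/\alpha)^{v/(1+v)} .
\end{equation}
\emph{Any detector with false alarm probability at most $\alpha$, whether or not it is a bank, has detection probability}
\begin{equation}\label{any}
\beta\le\alpha+\bigl[\alpha\,(e^{v^2n/\pi}-1)\bigr]^{1/2}.
\end{equation}

(II) \emph{Suppose also that $|h|^2/n$ has an almost surely positive limit, and let $n,N\to\infty$. If}
\begin{equation}\label{scale}
\epsilon^2\min(\ln N,\sqrt n\,)
\end{equation}
\emph{tends to zero then $\limsup\beta_N\le\alpha$. If it tends to infinity then $\beta_N\to1$.}

(III) \emph{A hyperbolic source with no resonant pair in $\B$ satisfies the hypotheses of} (I) \emph{and} (II).

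(IV) \emph{Suppose in addition that $(0,0)$ is the only resonant pair in $\B+\B$. If $\ln n\ll\ln N\ll\sqrt n$ and $\epsilon^2s\ln N\to\kappa\in(0,\infty)$, then}
\begin{equation}\label{sharp}
1-(1-\alpha)^{e^\kappa}-o(1)\le\beta_N\le\alpha e^\kappa+o(1).
\end{equation}

Setting the two sides of (\ref{sharp}) equal to $1/2$ gives (\ref{law}).

The upper bounds come from comparing the signal with a small rise in the noise level, so we first ask how a bank responds to such a rise. Let $K$ be the polytope of data on which the bank is silent. All $\tau_a$ are positive because $\alpha<1/2$. Put $p(\sigma)=\Pr(\sigma z\notin K)$, and let $Q$ be the upper tail of the standard normal law. A facet of $K/\sigma$ lies in a plane at distance $q_a=\tau_a/\sigma$ from the origin. Let $\omega_a\le1$ be the $(n-1)$-dimensional Gaussian measure of its projection along $u_a$.

Following Nazarov \cite{naz,kos}, erect a prism on each facet along its outward normal. The prisms are disjoint and lie outside $K/\sigma$, so their measures $p_a=\omega_aQ(q_a)$ sum to at most $p$. The standard bounds $q|Q'(q)|\le(1+q^2)Q(q)$ and $Q(q)\le\frac12e^{-q^2/2}$ give
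\begin{align*}
\frac{dp}{d\ln\sigma}&=\sum_aq_a|Q'(q_a)|\,\omega_a\le\sum_a(1+q_a^2)\,p_a\\
&\le2\sum_ap_a\ln\frac1{p_a}\le2p\ln\frac Np .
\end{align*}
The last step uses concavity and the fact that $x\ln(N/x)$ increases on $(0,1]$ for $N\ge3$. Hence $\sigma^2\ln(N/p)$ is non-decreasing, and for all $v\ge0$
\begin{equation}\label{dil}
p(\sqrt{1+v}\,)\le\alpha\,(N/\alpha)^{v/(1+v)} .
\end{equation}

Next we bring in the signal. For $0\le w\le1/2$ define
\[
\Psi(x)=-\ln\Pr(x+\sqrt{1-w}\,z\in K).
\]
This function is convex by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{prek}. Its Hessian is $(I-\Sigma)/(1-w)$, where $\Sigma$ is the covariance of $z$ conditioned on the event above. So $0\le\nabla^2\Psi\le2I$. Let $G$ denote an independent standard normal vector, and suppose that for some $v,\delta\ge0$
\begin{equation}\label{comp}
\E\Psi(\epsilon h+\sqrt w\,G)\le\E\Psi(\sqrt{w+v}\,G)+\delta .
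\end{equation}
The bank misses the signal with probability $1-\beta=\E e^{-\Psi(\epsilon h+\sqrt wG)}$. By Jensen's inequality, $-\ln(1-\beta)$ is at most the left side of (\ref{comp}).

For the right side we use Borell's reverse hypercontractive inequality \cite{borell} in the following form. If $Z,Z'$ are jointly normal standard vectors with cross-covariance $cI$, $0\le c<1$, then for any set $S$
\[
\E\ln\Pr(Z'\in S\,|\,Z)\ge\frac{\ln\Pr(Z'\in S)}{1-c^2}.
\]
Take $Z=G$, $c^2=(w+v)/(1+v)$ and $S=K/\sqrt{1+v}$. This gives $1-\beta\ge e^{-\delta}[1-p(\sqrt{1+v})]^{(1+v)/(1-w)}$. With Bernoulli's inequality and (\ref{dil}),
\begin{equation}\label{master}
\beta\le\delta+\frac{1+v}{1-w}\,\alpha\,(N/\alpha)^{v/(1+v)} .
\end{equation}

It remains to establish (\ref{comp}). For a decohering signal and any convex $f$ we claim that
\begin{equation}\label{cx}
\E f(h)\le\E f(\sqrt{\pi/2}\;\Gamma G).
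\end{equation}
Comparisons of this kind are known for subgaussian vectors and for martingale differences \cite{vh,dp}, and this one has a short proof. Let $h^{(j)}_i=D_{i-j,i}/c_j$, omitting any $j$ with $c_j=0$. Then $h$ is a convex combination of the vectors $\Gamma h^{(j)}$ with weights $c_j/\Gamma$, so it suffices to treat one of them. Given the earlier coordinates, the last coordinate of $h^{(j)}$ has mean zero and lies in $[-1,1]$. Replacing it by an independent random sign cannot lower the mean of a convex function. Nor can replacing that sign by $\sqrt{\pi/2}\,G_n$, whose conditional mean given its sign is that sign. Working back through the coordinates proves (\ref{cx}). Thus (\ref{comp}) holds with $w=\delta=0$ and $v=\pi\Gamma^2\epsilon^2/2$, and (\ref{master}) becomes (\ref{one}).

For (\ref{any}) we use the usual second moment method \cite{abdl}. Let $h'$ be an independent copy of $h$. In pure noise the likelihood ratio $\Lambda$ has mean one and
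\[
\E\Lambda^2=\E e^{\epsilon^2h\cdot h'}\le e^{\pi\Gamma^4\epsilon^4n/4}=e^{v^2n/\pi},
\]
by (\ref{cx}) and $|h'_i|\le\Gamma$. The detection probability exceeds the false alarm probability by the mean of $(\Lambda-1)$ times the indicator of an alarm. The Cauchy--Schwarz inequality now completes the proof of (I).

The constant in (\ref{cx}) is too large to give (\ref{sharp}). We can reduce it to the true variance by lending the signal a small share $w$ of the noise. Let $s_g$ be the supremum, over $k$ and almost all initial conditions, of the operator norm of the covariance of $(h_i)_{i>k+g}$ given $\F_k$. It decreases to a limit $s_\infty$ as $g\to\infty$. We claim that, for fixed $w>0$ and $s'>s_\infty$,
\begin{equation}\label{fine}
\text{(\ref{comp}) holds with }v=s'\epsilon^2\text{ and }\delta=o(1)
\end{equation}
uniformly over banks, provided $\epsilon^2\ln n\to0$.

Choose $0<\eta<1$ and $s''$ with $s_\infty(1-\eta)^{-4}<s''<s'$. Put $\Gamma_g=\sum_{|j|>g}c_j$, and fix $g$ and then $b$ so large that
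\begin{gather*}
s_g\le s''(1-\eta)^4,\qquad \tfrac\pi2\Gamma_g^2\le s'\eta^2(1-\eta)^2,\\
1+2g/b\le(1-\eta)^{-1}.
\end{gather*}
Divide the samples into blocks of length $b$ separated by gaps of length $2g$, and set $h$ to zero in the gaps. The average of the result over the $b+2g$ positions of this pattern, multiplied by $1+2g/b$, is $h$. In a block $B=\{k+1,\dots,k+b\}$, separate the terms $D_{l,i}$ with $k-g<l\le k+b+g$ from the rest. This expresses $h$ as an average of vectors $(1-\eta)Y+\eta R$, where $Y$ contains the separated terms and $R$ the rest.

The function $U(x)=\E\Psi(x+\sqrt wG)$ is convex. So it is enough to bound both $\E U(\epsilon R)$ and $\E U(\epsilon Y)$ by $\E U(\epsilon\sqrt{s'}G)+o(1)$. The vector $R$ is decohering with constant at most $\Gamma_g/[\eta(1-\eta)]$, and (\ref{cx}) gives its bound. The blocks $Y_B$ are bounded by a constant. Given $\F_{k-g}$, which determines all earlier blocks, $Y_B$ has mean zero. Its conditional covariance is at most $s''I$, because taking a conditional expectation cannot increase a covariance.

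We replace the $Y_B$ by $\sqrt{s'}G_B$ one at a time, starting from the last, as in Lindeberg's method. At a given stage let $\tilde U$ be $U$ averaged over the blocks already replaced. Its Hessian has the form $H(x)=\E H_0(x+\sqrt wG)$ with $0\le H_0\le2I$. Shifting $G$ gives
\[
H(x+a)=\E\bigl[H_0(x+\sqrt wG)\,e^{a\cdot G/\sqrt w-|a|^2/2w}\bigr].
\]
Fix $\zeta,C_1>0$ and let $|a|\le C_1\epsilon$. The event that the exponent exceeds $\zeta$ contributes $O(e^{-c/\epsilon^2})$ in norm for some $c>0$, and this is $o(1/n)$. Therefore, uniformly in $x$,
\begin{equation}\label{har}
H(x+a)\le e^\zeta H(x)+o(1/n)\,I ,
\end{equation}
and likewise with $x$ and $x+a$ exchanged.

Let $x$ collect the earlier blocks of $\epsilon Y$, and let $H_B\ge0$ be the trace of $H(x)$ over $B$. Take $C_1$ larger than the bound on $|Y_B|$ and condition on $\F_{k-g}$. Taylor's formula and (\ref{har}) give
\[
\E\tilde U(x+\epsilon Y_B)-\tilde U(x)\le\tfrac12\epsilon^2s''e^\zeta H_B+o(1/n).
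\]
For the Gaussian block, the heat equation and (\ref{har}) give
\begin{align*}
&\E\tilde U(x+\epsilon\sqrt{s'}G_B)-\tilde U(x)\\
&\quad=\tfrac12\epsilon^2s'\int_0^1\E\,{\rm tr}_BH(x+\epsilon\sqrt{\theta s'}G_B)\,d\theta\\
&\quad\ge\tfrac12\epsilon^2s'e^{-\zeta}\Pr(\sqrt{s'}|G_B|\le C_1)\,H_B-o(1/n).
\end{align*}
For large $C_1$ and small $\zeta$ the second coefficient of $H_B$ exceeds the first. Each replacement then lowers the mean by at most $o(1/n)$, and there are at most $n$ of them. Adding Gaussian noise in the gaps can only raise the mean of a convex function. This proves (\ref{fine}).

We now construct banks that meet these bounds, using random templates \cite{naz,mpp,dns}. Let $\Pi$ project onto a subspace of dimension $d$, with $N\to\infty$ and $\ln N\ll\sqrt d$. We claim that if
\[
\kappa_n=\epsilon^2|\Pi h|^2\ln N/d
\]
exceeds a constant $\kappa'>0$ with probability tending to one, then
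\begin{equation}\label{ach}
\liminf\beta_N\ge1-(1-\alpha)^{e^{\kappa'}} .
\end{equation}

Draw $N$ independent standard normal vectors $G_a$ in the subspace, and report a detection if some $G_a\cdot y>\tau\sqrt d$. Fix $\alpha'<\alpha$ and choose $\tau$ so that $NQ(\tau)=-\ln(1-\alpha')$. Then $\tau^2\sim2\ln N$. Write $|\Pi y|^2/d=1+\xi/\ln N$. Given $y$ the filter outputs are independent, so the bank is silent with probability
\[
\Bigl[1-Q\Bigl(\tau\big/\sqrt{1+\xi/\ln N}\Bigr)\Bigr]^N .
\]
This decreases with $\xi$ and tends to $(1-\alpha')^{e^\xi}$ for fixed $\xi$. In pure noise $\xi$ is of order $\ln N/\sqrt d$, which tends to zero. The signal adds $\kappa_n$ and a centred normal term of variance $4\kappa_n\ln N/d$, so that $\xi\ge\kappa'-o(1)$ in probability. Averaged over banks, the false alarm probability therefore tends to $\alpha'$, and the detection probability is at least $1-(1-\alpha')^{e^{\kappa'}}-o(1)$.

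To select a single bank, take two independent noise vectors $z,z'$. With probability tending to one, $|\Pi(z+z')|^2\sim2d$. The chance that a given template fires on both is then at most
\[
Q\bigl(2\tau\sqrt d/|\Pi(z+z')|\bigr)=N^{-2+o(1)} .
\]
The chance that the bank is silent on both thus tends to $(1-\alpha')^2$. So the false alarm probability has vanishing variance across banks. Discarding the vanishing fraction of banks for which it exceeds $\alpha$ changes the mean detection probability by $o(1)$. Letting $\alpha'\to\alpha$ proves (\ref{ach}).

Statement (II) follows. If (\ref{scale}) tends to zero, use whichever of (\ref{one}) and (\ref{any}) is smaller. If it tends to infinity, choose $N'\le N$ with $N'\to\infty$, $\ln N'\ll\sqrt n$ and $\epsilon^2\ln N'\to\infty$. Then (\ref{ach}) applies to $N'$ templates with $\Pi=I$ and every $\kappa'$.

We turn to the dynamics and prove (III). Let $t_l$ and $\phi_l$ be the time and azimuth of the $l$th crossing, and let $x_l$ be the code up to and including that crossing. By Sinai's lemma \cite{pp}, we can add H\"older functions of the code to $t_l$ and $\phi_l$ so that $t_l-t_{l-1}$ and $\phi_l-\phi_{l-1}$ become H\"older functions of $x_l$ alone. A further change of the same kind replaces the time increment by its average over many previous steps, which makes it positive. Sums around periodic codes are unaffected.

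Cut the strain at the times $t_l$ and filter each piece. Each harmonic $m$ contributes to $h(t)$ the real part of
\begin{equation}\label{pulse}
\sum_l\int e^{i\nu t}\,e_l\,a_\nu(x_l)\,d\nu,\qquad e_l=e^{i(m\phi_l-\nu t_l)} .
\end{equation}
Here $\nu\mapsto a_\nu$ is smooth, is supported in the band, and takes values in a space of H\"older functions.

At first $a_\nu$ depends on the future symbols too. To remove this dependence, write it as a telescoping series whose $j$th term looks $j$ symbols ahead and is $O(\vartheta^j)$, for some $\vartheta<1$. Assign that term to crossing $l+j$. This multiplies it by $e_l/e_{l+j}$, whose $\nu$-derivatives grow polynomially in $j$. Up to such polynomial factors, the new term varies by $O(\min(\vartheta^j,\vartheta^{J-j}))=O(\vartheta^{(j+J)/3})$ among pasts that share their last $J$ symbols. The rearranged series therefore converges, with all its $\nu$-derivatives, in a H\"older norm of smaller exponent. This justifies (\ref{pulse}).

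Define the twisted transfer operator
\[
({\cal L}_\nu f)(x_l)=\E\bigl[(e_{l+1}/e_l)\,f(x_{l+1})\,\big|\,x_l\bigr].
\]
By the complex Ruelle--Perron--Frobenius theorem (Ref.~\cite{pp}, Chapter 4), any point of its spectrum on the unit circle is an eigenvalue with a H\"older eigenfunction of modulus one. If ${\cal L}_\nu f=f$ and $|f|=1$, every term in the average equals $f(x_l)$. Thus $e_lf(x_l)$ is constant along orbits, which implies (\ref{res}). In the absence of resonance $1-{\cal L}_\nu$ is therefore invertible throughout the band, and $\chi_\nu=(1-{\cal L}_\nu)^{-1}a_\nu$ is smooth and compactly supported in $\nu$.

As in Gordin's method \cite{gordin}, we substitute $a_\nu=\chi_\nu-{\cal L}_\nu\chi_\nu$ and shift an index. This gives $h(t)=\sum_lM_l(t)$, where $M_l(t)$ is the real part, summed over harmonics, of
\[
\int e^{i\nu t}\bigl[e_l\chi_\nu(x_l)-e_{l-1}({\cal L}_\nu\chi_\nu)(x_{l-1})\bigr]d\nu .
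\]
By construction $M_l$ has mean zero given the history up to crossing $l-1$. Two integrations by parts show that both terms are $O((1+|t-t_l|)^{-2})$, so the sums converge absolutely.

Let $\F_k$ record $(x_l,t_l,\phi_l)$ for the crossings with $t_{l-1}\le k\Delta$. Let $D_{k,i}$ be the sum of $M_l(i\Delta)$ over those with $(k-1)\Delta<t_{l-1}\le k\Delta$. The number of such terms is bounded, and whether $l$ is among them is known at crossing $l-1$. Hence (\ref{dec}) holds with $c_j=O((1+|j|)^{-2})$.

Finally, $|h|^2/n$ converges by Birkhoff's theorem. On the event that the limit is zero, all the $h_i$ vanish almost surely, and so does $h(t)$ by the sampling theorem. Now $h(t)$ is a trigonometric polynomial in the initial azimuth. For a given reduced orbit it vanishes identically either for finitely many azimuths or for all of them. Orbits of the second kind form an invariant set, which is null because Gibbs measures are ergodic and $\E h_i^2=1$. This proves (III).

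For (IV) we need the products $F(t)=h(t)h(t+u)-C(u)$ to forget the initial state. The harmonics and frequencies of $F$ lie in $\B+\B$, and by ergodicity $F$ has no component at $(0,0)$. For each $m$ the resonant frequencies are discrete. So $F$ is a mean square limit of smoothly filtered versions of itself whose bands avoid all resonances. Smooth functions are dense, so $F$ is also a mean square limit of signals with the decomposition just derived. It follows that the autocorrelation of $F$ tends to zero, and that $\E[F(t)|S]\to0$ as $t\to\infty$ for every $S\in\F_0$ of positive probability.

The convergence is in fact uniform in the state $(x_l,t_l,\phi_l)$ at the first crossing after time zero, which determines $\F_0$. Partition these states into finitely many cells by fixing the last $J$ symbols, and fixing $t_l$ and $\phi_l$ to within $1/J$. Continue two states in one cell with the same future symbols. Their crossing times and azimuths differ by $O(1/J)$ from crossing $l-J/2$ onwards, so by (\ref{pulse}) their waveforms differ by $O(1/J)$ for all $t\ge0$. By the Gibbs property, the two laws of the future symbols have density ratio $1+O(1/J)$. Thus $\E[F(t)|\F_0]$ is within $O(1/J)$ of its cell average, which tends to zero. Since $J$ is arbitrary, $\E[F(t)|\F_0]\to0$ uniformly.

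By (\ref{dec}), $\E[h_i|\F_0]\to0$ uniformly as well. The conditional covariance of $h_i$ and $h_j$ is bounded by $\sum_kc_{i-k}c_{j-k}$, which is summable in $i-j$. Bounding norms by row sums, we see that the conditional covariance of the distant future converges in norm to the Toeplitz matrix $C((i-j)\Delta)$. That matrix has norm $s$, so $s_\infty=s$. The hypotheses of (IV) imply $\epsilon^2\ln n\to0$. Inserting (\ref{fine}) in (\ref{master}), and then letting $w\to0$ and $s'\to s$, gives the upper bound in (\ref{sharp}).

For the lower bound, choose a unit vector $u$ supported on $b$ consecutive samples with $\E(u\cdot h)^2$ as close to $s$ as desired. Let $\Pi$ project onto its $d=\lfloor n/b\rfloor$ disjoint translates. Since the products $F$ decorrelate, $|\Pi h|^2/d\to\E(u\cdot h)^2$ in probability. So (\ref{ach}) holds for every $\kappa'<\kappa$, and (IV) is proved.

Three comments will help to place these results. The first concerns the exponential template count of Ref.~\cite{cornish}. Applying (\ref{cx}) to exponentials and taking a union bound gives
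\[
\Pr\bigl(\max_au_a\cdot h\ge\mu\sqrt n\bigr)\le Ne^{-\mu^2n/\pi\Gamma^2}.
\]
Recovering a fixed fraction $\mu$ of the signal-to-noise ratio therefore does require exponentially many templates. The banks behind (\ref{ach}) recover a vanishing fraction, and their templates are not physical waveforms. They succeed because the largest of many noise outputs is so sharply determined that a slight excess is significant.

The second is that $T_\lambda$ does not determine the outcome. If $\dot\phi$ is constant and an amplitude $A_m$ has non-zero mean, the strain contains a spectral line however unstable the motion of $X$ may be. Four sinusoidal templates detect an in-band line whenever $\rho\to\infty$. Such phase coherent chaos is well known \cite{farmer}, and it shows that the resonance condition cannot be dropped.

The third concerns scope. Maximizing each template over a constant phase makes $K$ an intersection of circular cylinders. Circumscribing polygons with $\ell=\lceil\ln N\rceil$ sides shows that (\ref{dil}) survives with $N$ replaced by $\ell N$ and $1+v$ by $(1+v)/\cos^2(\pi/\ell)$. The other steps use only the convexity of $K$, so the asymptotic upper bounds are unchanged. Statistics that add power from many segments are not banks of modest size, and we bound them only by (\ref{any}). Statements (III) and (IV) omit radiation reaction, and we make no claim about typical orbits in a mixed phase space. The upper bounds do constrain any search that must find all orbits of a system containing a non-resonant horseshoe, since some orbit fares no better than the average.

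As an example we take equatorial orbits in the Schwarzschild spacetime, with $G=c=M=1$. The unstable orbit studied in Ref.~\cite{cornish} belongs to an integrable system, so we add a drive to produce chaos. For $4<r_0<6$ the unstable circular orbit of radius $r_0$ has
\[
E=\frac{r_0-2}{\sqrt{r_0(r_0-3)}},\quad L=\frac{r_0}{\sqrt{r_0-3}},\quad\Omega=r_0^{-3/2},
\]
and $T_\lambda=r_0^2/\sqrt{6-r_0}$ in Schwarzschild time. Its homoclinic orbit zooms out to $r_1=2r_0/(r_0-4)$ and obeys
\[
\Bigl(\frac{dr}{d\tau}\Bigr)^2=(1-E^2)\frac{(r-r_0)^2(r_1-r)}{r^3},
\]
with $d\phi/d\tau=L/r^2$ and $dt/d\tau=Er/(r-2)$ in proper time $\tau$. During the zoom the particle slips relative to the circular orbit by the angle $\Theta=\int(\dot\phi-\Omega)\,dt$. The factor $r-r_0$ cancels, leaving
\begin{align}\label{slip}
\Theta={}&-\frac{2}{\sqrt{r_0^3(r_0-4)}}\int_{r_0}^{r_1}\frac{dr}{\sqrt{r(r_1-r)}}\nonumber\\
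&\times\Bigl[(r_0-2)(r+r_0+2)-\frac8{r-2}\Bigr].
\end{align}
This is negative, analytic in $r_0$, and tends to zero as $r_0\to6$. Hence $2\Theta\notin\pi\mathbb Z$ outside a discrete set of radii, which we exclude.

In the spirit of Bombelli and Calzetta \cite{bc}, add a smooth term $\gamma V(r)\cos(2\pi t/P)$ to the Hamiltonian, with $V$ not constant on $[r_0,r_1]$. Let $r(t)$ be the homoclinic orbit with $r(0)=r_1$. The Melnikov function is a sinusoid with amplitude proportional to
\[
\int[V(r(t))-V(r_0)]\cos(2\pi t/P)\,dt .
\]
This is analytic in $1/P$ and not identically zero, so it vanishes only at isolated periods. For any other $P$ and small $\gamma\ne0$, the Melnikov and Smale--Birkhoff theorems \cite{gh} supply a transverse homoclinic orbit and a hyperbolic set around it. Its code is mixing, since it allows any sufficiently long stay near the circular orbit between zooms. An observer on the axis sees only the harmonic $m=2$.

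The hyperbolic set contains the perturbed circular orbit, with period $P$ and some advance $\phi_0$. For all large $k$ it also contains an orbit of period $kP$ with one zoom. These orbits shadow the homoclinic orbit exponentially closely, so their advance is $k\phi_0+\Theta_\gamma+o(1)$, where $\Theta_\gamma$ is the slip of the perturbed homoclinic orbit. Its approach to the circular orbit is exponential, uniformly for small $\gamma$, so $\Theta_\gamma\to\Theta$ as $\gamma\to0$.

Subtract $k$ times condition (\ref{res}) for the circular orbit from the same condition for the orbit of period $kP$, and let $k\to\infty$. Resonance is seen to require
\begin{equation}
m\,\Theta_\gamma\in2\pi\mathbb Z .
\end{equation}
For small $\gamma$ this fails for $m=\pm2$ and $m=\pm4$, whatever the frequency. For $m=0$, resonance requires $\nu\in(2\pi/P)\mathbb Z$. Statements (I) and (II) therefore hold for these orbits. So does the sharp law (\ref{law}) if the drive frequency is more than twice the top of the band.

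At $r_0=5$, where $T_\lambda=25$, the integral (\ref{slip}) gives
\[
\Theta=-\frac{2(18\pi+15-2\ln3)}{5\sqrt5}\simeq-3.95\,\pi ,
\]
so this radius is not among those excluded. In the regime of (IV), the distance to which the best bank can see these orbits grows as $\sqrt{\ln N}$ and does not depend on the observation time. Doubling that distance requires raising the number of templates to the fourth power.

\section*{Acknowledgements}
The question and the choice of example come from Ref.~\cite{cornish}.

\end{document}
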